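\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}
\title{Sharp uniform in time rates for the empirical Wasserstein distance of c\`adl\`ag processes in ${\mathbb R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_{n,t}$ be the empirical measure at time $t$ of $n$ independent copies of an $\R^d$-valued c\`adl\`ag process with marginals $\mu_t$. For all $p\geq 1$, $d\geq 1$ and $\kappa>0$, we find the exact worst-case order of $\E\sup_t W_p^p(\mu_{n,t},\mu_t)$ over bounded processes having at most $\exp(\varepsilon^{-\kappa})$ oscillations of size $\varepsilon$, and we extend the upper bounds under moment conditions. For martingales, the rates are those of a single random vector having the same moment as the terminal value. Under the conditions of Horowitz and Karandikar, their rate $n^{-2/(d+8)}$ is replaced by the optimal rate $n^{-2/\max(d,4)}$.
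\end{abstract}

\section{Introduction and notations}

Let $X=(X(t))_{t\in[0,1]}$ be a process with c\`adl\`ag paths in $\R^d$, and let $X_1,\ldots,X_n$ be independent copies of $X$. Denote by $\mu_t$ the law of $X(t)$, and set
$$
\mu_{n,t}=\frac1n\sum_{i=1}^n\delta_{X_i(t)}\,.
$$
We equip $\R^d$ with the maximum norm $|\cdot|$; another norm would only change the constants. For $p\geq1$, let
$$
W_p^p(\nu,\mu)=\inf_\pi\int|x-y|^p\,\pi(dx,dy)\,,
$$
where $\pi$ runs over the couplings of $\nu$ and $\mu$. For a random variable $Y$, we write $\|Y\|_q^q=\E|Y|^q$ and $\|Y\|_{q,w}^q=\sup_{u>0}u^q\,\P(|Y|>u)$. The object of this paper is
$$
Z_n=\sup_{t\in[0,1]}W_p^p(\mu_{n,t},\mu_t)\,.
$$
We always assume that $\E\sup_t|X(t)|^p<\infty$. By right-continuity, the supremum defining $Z_n$ may then be restricted to rational times.

In 1994, Horowitz and Karandikar \cite{HK} obtained, for $p=2$, the rate $n^{-2/(d+4)}$ at a fixed time, and the bound
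\begin{equation}\label{HKrate}
\E\Big(\sup_{t\in[0,1]}W_2^2(\mu_{n,t},\mu_t)\Big)=O\big(n^{-2/(d+8)}\big)
\end{equation}
under conditions of Kolmogorov--Chentsov type on the increments of $X$. Their fixed time bound has since been superseded. Following Dereich et al.\ \cite{DSS}, Fournier and Guillin \cite{FG} proved that, with enough moments, $\E W_p^p(\mu_{n,t},\mu_t)$ is at most of order $n^{-1/2}$ if $d<2p$, $n^{-1/2}\log n$ if $d=2p$, and $n^{-p/d}$ if $d>2p$.

The uniform bound \eqref{HKrate} has remained the standard tool for comparing a particle system with its mean field limit along a whole trajectory. For instance, Theorem 3.1 of Delarue et al.\ \cite{DLR} gives the rates of \cite{FG} when the supremum is outside the expectation, and the rate \eqref{HKrate} when it is inside. A uniform estimate for conditionally independent processes can be found in Briand et al.\ \cite{BCCH}. Under square-exponential moments, uniform deviation inequalities for diffusions are obtained in \cite{BGV} and \cite{J} by a union bound over a grid of times. To the best of our knowledge, it was not known whether the fixed time rates hold for $Z_n$ under polynomial moment conditions, nor how much regularity of the paths this would require. Working on the path space does not help, since the rate there is logarithmic, already for Brownian motion (see He and Yuan \cite{HY} and the references therein).

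We answer both questions. The fixed time rates hold for $Z_n$ for all martingales, for all processes with finite variation of some order, and under the conditions of \cite{HK}, provided the relevant norm of the path has the moment that is required at a fixed time. In fact much less regularity is enough. If the paths have at most $\exp(\varepsilon^{-\kappa})$ oscillations of size $\varepsilon$, the exponent of $n$ is that of a sample in dimension $\max(d,\kappa)$. For bounded processes we give the exact order in every case, logarithms included.

The proofs are multiscale, as in \cite{DSS} and \cite{FG}. However, a path may cross the boundary of a dyadic cube infinitely often. We therefore replace the cubes by step approximations of the path, which move only when the path has travelled a given distance. These approximations are not nested, and Lemma \ref{transport} shows that it is enough to control the joint law of two consecutive ones. Time is then discretized separately at each spatial scale. The critical dimension $d=2p$ requires additional arguments.

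\smallskip

Section \ref{bounded} contains the exact rates for bounded processes, and Section \ref{moments} the moment inequalities for unbounded ones. These are applied in Section \ref{appl} to semimartingales and to the setting of \cite{HK}. All the proofs are gathered in Section \ref{proofs}.

\smallskip

We write $A\ll B$ if $A\leq CB$ for a constant $C$ that depends only on the dimension and on the exponents in the statement at hand, and in particular neither on $n$ nor on the law of $X$.

\section{Exact rates for bounded processes}\label{bounded}

For a c\`adl\`ag path $x$ and $\varepsilon>0$, let $J(x,\varepsilon)$ be the largest $k\geq0$ for which there are times $s_1<t_1\leq s_2<t_2\leq\cdots\leq s_k<t_k$ with $|x(t_i)-x(s_i)|>\varepsilon$ for all $i$. For $\kappa>0$, define
$$
N_\kappa(x)=\max\Big\{\sup_t|x(t)|\,,\ \sup_{\varepsilon>0}\,\varepsilon\big(\log(1+J(x,\varepsilon))\big)^{1/\kappa}\Big\}\,.
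$$
This functional is homogeneous of degree one. The inequality $N_\kappa(x)\leq1$ means that $x$ stays in $[-1,1]^d$ and that $1+J(x,\varepsilon)\leq\exp(\varepsilon^{-\kappa})$ for all $\varepsilon$.

The finiteness of $N_\kappa$ is a weak requirement. For $a\geq1$, let $V_a(x)$ be the $a$-variation of $x$, that is, the supremum of $(\sum_i|x(t_{i+1})-x(t_i)|^a)^{1/a}$ over all subdivisions. Since $\varepsilon J(x,\varepsilon)^{1/a}\leq V_a(x)$, we have
\begin{equation}\label{var}
N_\kappa(x)\ll|x(0)|+V_a(x)\qquad\text{for all }\kappa>0\text{ and }a\geq1\,.
\end{equation}
This covers H\"older paths of any exponent. More generally, if
\begin{equation}\label{modulus}
|x(t)-x(s)|\leq B\,\big(\log(e/|t-s|)\big)^{-1/\kappa}\qquad\text{for all }s\neq t\,,
\end{equation}
then an oscillation larger than $\varepsilon$ lasts at least $\exp(1-(B/\varepsilon)^\kappa)$, so that $N_\kappa(x)\leq\max\{\sup_t|x(t)|,B\}$.

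Let $D=\max(d,\kappa)$. Set $r(y)=1$ for $0\leq y\leq1$ and, for $y\geq1$,
\begin{equation}\label{rate}
r(y)=\left\{\begin{aligned}
&y^{-1/2}&&\text{if }\kappa<2p,\ d\leq2p\text{ and }(p,d)\neq(1,2)\\
&y^{-1/2}\sqrt{\log(ey)}&&\text{if }\kappa<2\text{ and }(p,d)=(1,2)\\
&y^{-1/2}\log(ey)&&\text{if }\kappa=2p\text{ and }d\leq2p\\
&y^{-p/D}&&\text{if }D>2p\,.
\end{aligned}\right.
\end{equation}

\begin{Theorem}\label{upper}
Let $p\geq1$, $d\geq1$ and $\kappa>0$. If $N_\kappa(X)\leq1$ almost surely, then
$$
\E(Z_n)\ll r(n)\,.
$$
Moreover, $\P(Z_n>\E(Z_n)+x)\leq\exp(-2^{1-2p}nx^2)$ for any $x>0$.
\end{Theorem}

None of the four rates can be improved.

\begin{Theorem}\label{lower}
For any $p\geq1$, $d\geq1$ and $\kappa>0$, there is a continuous process $X$ such that $N_\kappa(X)\leq1$ and
$$
r(n)\ll\E(Z_n)\qquad\text{for all }n\geq1\,.
$$
If $\kappa\geq\max(d,2p)$, one can take for $X$ a process with values in a line, whose paths satisfy \eqref{modulus} with $B=1$.
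\end{Theorem}

\begin{Remark}
The two theorems locate the regularity below which the supremum over time has a cost. If $d>2p$, the worst-case order is the same as for constant paths if and only if $\kappa\leq d$. If $d\leq2p$, this happens if and only if $\kappa<2p$. For the process in the second part of Theorem \ref{lower}, one has $\sup_t\E W_p^p(\mu_{n,t},\mu_t)\ll n^{-1/2}$, so that the loss is entirely due to the supremum.
\end{Remark}

\begin{Remark}
When $\kappa<d=2p$, summing the contributions of the dyadic scales gives the rate $n^{-1/2}\log n$, as in \cite{FG}. The smaller rates of Theorem \ref{upper} are obtained in Subsections \ref{plane} and \ref{critical}. For $(p,d)=(1,2)$, the rate is that of Ajtai et al.\ \cite{AKT} for uniform points in a square.
\end{Remark}

\section{Moment inequalities}\label{moments}

We now drop the boundedness assumption. Fix $\kappa>0$, let $r$ be given by \eqref{rate}, and let
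$$
H(u)=\P(N_\kappa(X)>u)\,.
$$

\begin{Theorem}\label{tail}
For any $p\geq1$,
$$
\E(Z_n)\ll\int_0^\infty u^{p-1}H(u)\,r\big(nH(u)\big)\,du
\qquad\text{and}\qquad
\|Z_n\|_2\ll r(n)\int_0^\infty u^{p-1}\sqrt{H(u)}\,du\,.
$$
\end{Theorem}

Let $q_*=2p$ if $D\leq2p$, and $q_*=Dp/(D-p)$ if $D>2p$.

\begin{Corollary}\label{weak}
If $\|N_\kappa(X)\|_{q,w}<\infty$ for some $q>p$, then
$$
\E(Z_n)\ll\|N_\kappa(X)\|_{q,w}^p\times\left\{\begin{aligned}
&r(n)&&\text{if }q>q_*\\
&r(n)\log(en)&&\text{if }q=q_*\\
&n^{-(q-p)/q}&&\text{if }q<q_*\,.
\end{aligned}\right.
$$
\end{Corollary}

\begin{Remark}\label{opt}
For $q\neq q_*$ these bounds are optimal in the worst case, even under a strong moment of order $q$. For $q>q_*$ this follows from Theorem \ref{lower}. For $q<q_*$ and $n\geq2$, take a constant path equal to a vector of norm $n^{1/q}$ with probability $1/n$, and to $0$ otherwise. With probability at least $1/4$ all the $X_i$'s vanish, and then $Z_n=n^{-(q-p)/q}$. We do not claim that the logarithm is optimal for $q=q_*$.
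\end{Remark}

\begin{Remark}
Suppose that the $X_i$'s are only conditionally i.i.d.\ given a $\sigma$-field (a common noise), and that $\mu_t$ is the conditional law of $X_1(t)$. Applying Corollary \ref{weak} conditionally, and then Jensen's inequality, we get the same bounds with $\|N_\kappa(X_1)\|_q$ in place of the weak moment.
\end{Remark}

\section{Applications}\label{appl}

In this section $\kappa=1$. Thus $D=d$, and $r(n)$ is equal to
$$
v_n=\left\{\begin{aligned}
&n^{-1/2}&&\text{if }d\leq2p\text{ and }(p,d)\neq(1,2)\\
&n^{-1/2}\sqrt{\log(en)}&&\text{if }(p,d)=(1,2)\\
&n^{-p/d}&&\text{if }d>2p\,.
\end{aligned}\right.
$$

\subsection{Doob type inequalities}

Doob's inequality bounds the supremum of a martingale by its terminal value. The next result does the same for the empirical Wasserstein distance. The filtration is assumed to satisfy the usual conditions.

\begin{Corollary}\label{mart}
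Let $M$ be a c\`adl\`ag martingale in $\R^d$.
\begin{itemize}
\item Let $X=M+A$, where $A$ is a c\`adl\`ag process of finite variation with $A(0)=0$. For any $q>p$ with $q\neq q_*$,
$$
\E(Z_n)\ll\big(\|M(1)\|_q+\|V_1(A)\|_q\big)^p\,\big(v_n+n^{-(q-p)/q}\big)\,.
$$
\item If $X=M$, then
$$
\|Z_n\|_2\ll v_n\int_0^\infty u^{p-1}\sqrt{\P(|M(1)|>u)}\,du\,.
$$
\end{itemize}
\end{Corollary}

\begin{Remark}
Nothing is assumed on the jumps or on the quadratic variation of $M$. The first bound is optimal, since it is reached by constant paths (see Remark \ref{opt} and Subsection \ref{prooflower}). For $p=d=1$, del Barrio et al.\ \cite{dBGM} proved that $\sqrt n\,W_1(\mu_{n,1},\mu_1)$ is stochastically bounded if and only if $\int_0^\infty\sqrt{\P(|M(1)|>u)}\,du<\infty$. By the second bound, the same condition is necessary and sufficient for $\sqrt n\,\sup_tW_1(\mu_{n,t},\mu_t)$ to be stochastically bounded.
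\end{Remark}

\begin{Remark}
Let $X$ solve the McKean--Vlasov equation $dX(t)=b(X(t),\mu_t)\,dt+\sigma(X(t),\mu_t)\,dB(t)$, where $b$ and $\sigma$ are Lipschitz (for $W_2$ in the second variable) and $\|X(0)\|_q<\infty$ for some $q>4$. The first item of Corollary \ref{mart} applies to $X$. Let $m_{n,t}$ be the empirical measure of the associated system of $n$ interacting particles, started from independent copies of $X(0)$. The usual synchronous coupling \cite{S} and Gronwall's lemma bound $\E\sup_tW_2^2(m_{n,t},\mu_{n,t})$ by a multiple of $\int_0^1\E W_2^2(\mu_{n,t},\mu_t)\,dt$. Hence $\E\sup_tW_2^2(m_{n,t},\mu_t)=O(n^{-2/\max(d,4)})$.
\end{Remark}

\subsection{Kolmogorov--Chentsov type conditions}

\begin{Corollary}\label{chentsov}
Let $q>p$, and assume that $X(0)$ and $X(1)$ have a moment of order $q$. Assume also that, for some $a\geq q/2$, $\beta>0$ and $B>0$,
\begin{equation}\label{KC}
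\E\big(|X(t_2)-X(t_1)|^a\,|X(t_3)-X(t_2)|^a\big)\leq B\,(t_3-t_1)^{1+\beta}\qquad\text{for all }t_1\leq t_2\leq t_3\,.
\end{equation}
Then $\|N_1(X)\|_{q,w}<\infty$, so that Corollary \ref{weak} applies. In particular, if $q>4$,
$$
\E\Big(\sup_{t\in[0,1]}W_2^2(\mu_{n,t},\mu_t)\Big)=O\big(n^{-2/\max(d,4)}\big)\,.
$$
\end{Corollary}

\begin{Remark}
The assumptions under which \eqref{HKrate} is proved in \cite{HK} include a moment of order $d+5$ for the marginals, and \eqref{KC} with $\beta=1$ and some $a>2$. They imply ours with $q=\min(2a,d+5)>4$. The new rate is reached by constant paths, uniformly distributed on two points if $d\leq4$, and on a cube if $d\geq4$.
\end{Remark}

\section{Proofs}\label{proofs}

Until the end of Subsection \ref{critical}, we assume that $N_\kappa(X)\leq1$. We first introduce the tools that are common to all the cases.

For $\ell\geq0$, let $G_\ell=2^{-\ell}{\mathbb Z}^d\cap[-1,1]^d$. Set $X^0=0$. For $\ell\geq1$, consider the exit times familiar from pathwise stochastic integration \cite{K}:
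$$
\tau_0=0\,,\qquad\tau_{i+1}=\inf\{t\in(\tau_i,1]:|X(t)-X(\tau_i)|>2^{-\ell-1}\}\,,
$$
with $\inf\emptyset=\infty$. For $\tau_i\leq t<\tau_{i+1}$, let $X^\ell(t)\in G_\ell$ be obtained by rounding each coordinate of $X(\tau_i)$ to the nearest multiple of $2^{-\ell}$, with a fixed rule for ties. Then
\begin{equation}\label{approx}
|X(t)-X^\ell(t)|\leq2^{-\ell}\qquad\text{for all }t\in[0,1]\text{ and }\ell\geq0\,.
\end{equation}
By right-continuity, $|X(\tau_{i+1})-X(\tau_i)|\geq2^{-\ell-1}$ if $\tau_{i+1}$ is finite. Hence $X^\ell$ is a c\`adl\`ag step process with at most $J(X,2^{-\ell-2})\leq\exp(2^{\kappa(\ell+2)})$ jumps.

For $\ell\geq1$, the pair $Y^\ell(t)=(X^\ell(t),X^{\ell-1}(t))$ takes its values in
$$
E_\ell=\{(a,b)\in G_\ell\times G_{\ell-1}:|a-b|\leq3\cdot2^{-\ell}\}\,,\qquad\#E_\ell\ll2^{\ell d}\,.
$$
Let $\alpha_{\ell,t}$ be the law of $Y^\ell(t)$, let $\hat\alpha_{\ell,t}$ be the empirical measure of the corresponding pairs built from $X_1,\ldots,X_n$, and let
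$$
\Delta_{\ell,t}=\hat\alpha_{\ell,t}-\alpha_{\ell,t}\,,\qquad|\Delta_{\ell,t}|_1=\sum_{e\in E_\ell}|\Delta_{\ell,t}(e)|\,.
$$
The first lemma plays the role of the inequalities for nested partitions of \cite{DSS} and \cite{FG}.

\begin{Lemma}\label{transport}
For every $t$, $\ W_p^p(\mu_{n,t},\mu_t)\leq12^p\sum_{\ell\geq1}2^{-\ell p}|\Delta_{\ell,t}|_1$.
\end{Lemma}

\begin{proof}
Fix $t$ and the sample, and drop the index $t$ from $\alpha_{\ell,t}$ and $\hat\alpha_{\ell,t}$. The second marginal of $\alpha_{\ell+1}$ is the first marginal of $\alpha_\ell$. Hence there is a Markov chain $(\xi_\ell)_{\ell\geq0}$, with $\xi_0=0$, such that $(\xi_\ell,\xi_{\ell-1})$ has law $\alpha_\ell$ for all $\ell$. Since $|\xi_\ell-\xi_{\ell-1}|\leq3\cdot2^{-\ell}$, the chain converges, and by \eqref{approx} its limit has law $\mu_t$. In the same way, the $\hat\alpha_\ell$'s define a chain $(\hat\xi_\ell)$ whose limit has law $\mu_{n,t}$.

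As long as the chains agree, couple their next steps maximally. Let them run independently after the first index $T$ at which they differ. If $m$ and $\hat m$ are the laws of $\xi_{\ell-1}$ and $\hat\xi_{\ell-1}$, the event $\{T\geq\ell,\ \xi_{\ell-1}=b\}$ has probability at most $\min(m(b),\hat m(b))$. Summing over the $b$'s for which this minimum is positive, we bound the probability of $\{T=\ell\}$ by
$$
\frac12\sum_bm(b)\sum_a\Big|\frac{\alpha_\ell(a,b)}{m(b)}-\frac{\hat\alpha_\ell(a,b)}{\hat m(b)}\Big|
\leq\frac12|\Delta_{\ell,t}|_1+\frac12\sum_b|m(b)-\hat m(b)|\leq|\Delta_{\ell,t}|_1\,.
$$
On $\{T=\ell\}$ the two limits are at distance at most $12\cdot2^{-\ell}$, and on $\{T=\infty\}$ they are equal.
\end{proof}

Next, we discretize time in a way that depends on the scale.

\begin{Lemma}\label{partition}
For $m\geq1$ and $\delta\in(0,1]$, there is a deterministic partition ${\mathcal I}(m,\delta)$ of $[0,1]$ into intervals $I$, each containing its left endpoint $s_I$, such that
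$$
\log\#{\mathcal I}(m,\delta)\ll2^{\kappa m}+\log(1/\delta)\qquad\text{and}\qquad\P(B_I)\leq\delta\,,
$$
where $B_I$ is the event that one of $X^1,\ldots,X^m$ is not constant on $I$.
\end{Lemma}

\begin{proof}
Let $\Lambda(t)$ be the expected total number of jumps of $X^1,\ldots,X^m$ in $(0,t]$. This function is nondecreasing and right-continuous, and $\Lambda(1)\leq m\exp(2^{\kappa(m+2)})$. Take the nonempty level sets of $t\mapsto\lfloor\Lambda(t)/\delta\rfloor$. There are at most $1+\Lambda(1)/\delta$ of them, and the expected number of jumps in $I\setminus\{s_I\}$ is at most $\delta$.
\end{proof}

We set ${\mathcal I}_m={\mathcal I}(m,2^{-m})$, so that $\log\#{\mathcal I}_m\ll2^{\kappa m}$. We also define
$$
\omega_\ell=\sup\big\{|\Delta_{\ell,t}-\Delta_{\ell,s}|_1:\ s,t\in[0,1],\ \P(Y^\ell(s)\neq Y^\ell(t))<2^{1-\ell}\big\}\,.
$$
Here again rational times are enough. By construction,
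\begin{equation}\label{freeze}
|\Delta_{\ell,t}-\Delta_{\ell,s_I}|_1\leq\omega_\ell\qquad\text{if }t\in I\in{\mathcal I}_m\text{ and }\ell\leq m\,.
\end{equation}

\begin{Lemma}\label{maximal}
For any $\ell\geq1$,
$$
\E\sup_t|\Delta_{\ell,t}|_1\ll\min\Big(1,\frac{2^{\ell D/2}}{\sqrt n}\Big)
\qquad\text{and}\qquad
\E(\omega_\ell)\ll\frac{2^{\ell(D-1)/2}}{\sqrt n}+\frac{2^{\ell D}}n\,.
$$
\end{Lemma}

\begin{proof}
We use the following bracketing inequality (Lemma 3.4.2 in \cite{VW}). Let ${\mathcal F}$ be a class of functions with $|f|\leq2$ and $\E f(X)^2<\sigma^2$. Let $N_{[\,]}(\varepsilon)$ be its bracketing numbers in $L^2$, and let $K=\int_0^\sigma(1+\log N_{[\,]}(\varepsilon))^{1/2}d\varepsilon$. Then
\begin{equation}\label{bracket}
\E\sup_{f\in{\mathcal F}}\Big|\frac1n\sum_{i=1}^nf(X_i)-\E f(X)\Big|\ll\frac K{\sqrt n}+\frac{K^2}{\sigma^2n}\,.
\end{equation}
For $\chi:E_\ell\to\{-1,1\}$ and $t\in[0,1]$, let $f_{\chi,t}(X)=\chi(Y^\ell(t))$. If $t\in I\in{\mathcal I}(\ell,\delta)$, then $f_{\chi,t}$ lies between the two functions $f_{\chi,s_I}{\bf 1}_{B_I^c}\pm{\bf 1}_{B_I}$, whose distance in $L^2$ is at most $2\sqrt\delta$. Hence the class of all the $f_{\chi,t}$ satisfies
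$$
\log N_{[\,]}(\varepsilon)\ll2^{\ell d}+2^{\ell\kappa}+\log(1+1/\varepsilon)\,.
$$
The same bound then holds for any class of differences of two such functions.

For the class of all the $f_{\chi,t}$, the supremum in \eqref{bracket} is $\sup_t|\Delta_{\ell,t}|_1$. Taking $\sigma=2$ gives $K\ll2^{\ell D/2}$, and the first inequality follows since also $|\Delta_{\ell,t}|_1\leq2$. For the class of the $f_{\chi,t}-f_{\chi,s}$ with $\P(Y^\ell(s)\neq Y^\ell(t))<2^{1-\ell}$, the supremum is $\omega_\ell$. We may take $\sigma=3\cdot2^{-\ell/2}$, and then $K\ll\sigma2^{\ell D/2}$.
\end{proof}

Finally, we recall the bounded differences inequality \cite{McD}. If a function $F$ of the sample changes by at most $b/n$ when one path is modified, then $\log\E e^{\lambda(F-\E F)}\leq\lambda^2b^2/(8n)$ for all $\lambda$. Consequently, for any family $(F_I)_{I\in{\mathcal I}_m}$ of such functions,
\begin{equation}\label{union}
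\E\max_{I\in{\mathcal I}_m}(F_I-\E F_I)\leq b\sqrt{\frac{\log\#{\mathcal I}_m}{2n}}\ll\frac{b\,2^{\kappa m/2}}{\sqrt n}\,.
\end{equation}

\subsection{Proof of Theorem \ref{upper}, except when $\kappa<d=2p$}

Modifying one path changes $Z_n$ by at most $2^p/n$. This gives the deviation inequality in all the cases. By Lemmas \ref{transport} and \ref{maximal},
$$
\E(Z_n)\ll\sum_{\ell\geq1}2^{-\ell p}\min\big(1,2^{\ell D/2}n^{-1/2}\big)\,.
$$
Splitting the sum at $2^{\ell D}=n$, we see that it is of order $n^{-1/2}$ if $D<2p$, $n^{-1/2}\log(en)$ if $D=2p$, and $n^{-p/D}$ if $D>2p$. This is $r(n)$, unless $\kappa<d=2p$.

In the next two subsections we assume that $\kappa<d=2p$. Let $L$ be the smallest positive integer such that $2^{Ld}\geq n$, so that $\sqrt n\leq2^{Lp}\leq2^p\sqrt n$. By Lemma \ref{maximal},
\begin{equation}\label{omega}
\sum_{\ell=1}^L2^{-\ell p}\,\E(\omega_\ell)\ll\sum_{\ell=1}^L\Big(\frac{2^{-\ell/2}}{\sqrt n}+\frac{2^{\ell p}}n\Big)\ll\frac1{\sqrt n}\,.
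\end{equation}

\subsection{Proof of Theorem \ref{upper} when $p=1$, $d=2$ and $\kappa<2$}\label{plane}

Let $\sigma_t^\ell$ be the difference between the empirical measure of the $X_i^\ell(t)$'s and the law of $X^\ell(t)$; note that $\sigma_t^0=0$. For a signed measure $\sigma$ of total mass zero on $[-1,1]^2$, let $\|\sigma\|_*$ be the supremum of $\sigma(h)$ over the $1$-Lipschitz functions $h$. By Kantorovich duality and \eqref{approx},
\begin{equation}\label{KR}
W_1(\mu_{n,t},\mu_t)\leq2^{1-L}+\|\sigma_t^L\|_*\,.
\end{equation}

We first show, by the Fourier argument of Bobkov and Ledoux \cite{BL}, that
\begin{equation}\label{grid}
\E\|\sigma_t^\ell\|_*\ll\sqrt{\ell/n}\qquad\text{for any fixed }t\text{ and }\ell\geq1\,.
\end{equation}
Extend $h$ by reflections to a $1$-Lipschitz function of period $4$ in each variable. Its Fourier coefficients with respect to $e_k(x)=\exp(i\pi k\cdot x/2)$, $k\in{\mathbb Z}^2$, satisfy $\sum_k|k|^2|\hat h(k)|^2\ll1$. Convolving $h$ with the Gaussian density of standard deviation $2^{-\ell}$ changes it by $O(2^{-\ell})$ uniformly. By the Cauchy--Schwarz inequality, for some absolute $c>0$,
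$$
\|\sigma_t^\ell\|_*\ll2^{-\ell}\sum_{a\in G_\ell}|\sigma_t^\ell(\{a\})|+\Big(\sum_{k\neq0}\frac{\exp(-c\,4^{-\ell}|k|^2)}{|k|^2}\,|\sigma_t^\ell(e_k)|^2\Big)^{1/2}.
$$
The first sum has expectation at most $(\#G_\ell/n)^{1/2}\ll2^\ell/\sqrt n$, and $\E|\sigma_t^\ell(e_k)|^2\leq1/n$. This proves \eqref{grid}.

We now group the scales into blocks. Fix $\lambda\in(1,2/\kappa)$. Let $\ell_0=0$, $\ell_1=1$ and $\ell_{k+1}=\min(L,\lceil\lambda\ell_k\rceil)$, up to the first index $K$ such that $\ell_K=L$. Then $\|\sigma_t^L\|_*\leq\sum_{k<K}F_k(t)$, where
$$
F_k(t)=\|\sigma_t^{\ell_{k+1}}-\sigma_t^{\ell_k}\|_*\,.
$$
Since $(\sigma_t^\ell-\sigma_t^{\ell-1})(h)=\sum_{(a,b)\in E_\ell}(h(a)-h(b))\Delta_{\ell,t}(a,b)$, it follows from \eqref{freeze} that
$$
F_k(t)\leq F_k(s_I)+3\sum_{\ell_k<\ell\leq\ell_{k+1}}2^{-\ell}\omega_\ell\qquad\text{for }t\in I\in{\mathcal I}_{\ell_{k+1}}\,.
$$
By \eqref{approx}, modifying one path changes $F_k(s_I)$ by at most $4\cdot2^{-\ell_k}/n$. Hence, by \eqref{union} and \eqref{grid},
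$$
\E\sup_tF_k(t)\ll\sqrt{\frac{\ell_{k+1}}n}+\frac{2^{-\ell_k+\kappa\ell_{k+1}/2}}{\sqrt n}+\sum_{\ell_k<\ell\leq\ell_{k+1}}2^{-\ell}\,\E(\omega_\ell)\,.
$$
We sum over $k$. The first terms add up to $O(\sqrt{L/n})$, because $\ell_1,\ldots,\ell_{K-1}$ grow geometrically. The second terms add up to $O(n^{-1/2})$, because $\ell_{k+1}\leq\lambda\ell_k+1$ and $\kappa\lambda<2$. The third terms are controlled by \eqref{omega}. Together with \eqref{KR}, this gives $\E(Z_n)\ll\sqrt{L/n}\ll r(n)$.

\subsection{Proof of Theorem \ref{upper} when $p>1$, $d=2p$ and $\kappa<d$}\label{critical}

When $p>1$, it is cheaper to relay mass by many short steps than to move it in one step. A scale should therefore contribute fully only where $\mu_t$ has holes at that scale. The following form of the duality makes this usable.

\begin{Lemma}\label{dual}
Let $p>1$. There is a constant $K_p$ such that, for any probability measures $\mu,\nu$ on $\Omega=[-1,1]^d$,
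$$
W_p^p(\nu,\mu)\leq\sup_{(h,u)}\big\{(\nu-\mu)(h)-(\nu+\mu)(u^p)\big\}\,,
$$
where $u:\R^d\to(0,\infty)$ is $1$-Lipschitz, and $h:\R^d\to\R$ is locally Lipschitz with $|\nabla h|\leq K_pu^{p-1}$ almost everywhere.
\end{Lemma}

\begin{proof}
We first add a common mass to the two measures, a device also used in \cite{GHO}. Let $\theta=4^{-p}$, $\nu'=(1-\theta)\nu+\theta\mu$ and $\mu'=(1-\theta)\mu+\theta\nu$. By convexity, $W_p(\nu,\nu')$ and $W_p(\mu,\mu')$ are at most $W_p(\nu,\mu)/4$. Hence $W_p(\nu,\mu)\leq2W_p(\nu',\mu')$. By Kantorovich duality,
\begin{equation}\label{kant}
W_p^p(\nu',\mu')=\sup_{(f,g)}\big\{(1-2\theta)(\nu(f)-\mu(g))-\theta(\nu+\mu)(g-f)\big\}\,,
\end{equation}
where $f,g$ are continuous on $\Omega$ and $f(x)-g(y)\leq|x-y|^p$. Since a small constant may be added to $g$, we can restrict the supremum to the pairs for which $s=g-f$ is positive. For such a pair, let
$$
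u(x)=\min_{y\in\Omega}\big\{s(y)^{1/p}+|x-y|\big\}\qquad\text{and}\qquad\varrho(x,y)=\inf_\gamma\int_\gamma u^{p-1}\,,
$$
the infimum being over the polygonal curves from $x$ to $y$ in $\R^d$. The function $u$ is $1$-Lipschitz and bounded away from zero, and $u^p\leq s$ on $\Omega$. We claim that
\begin{equation}\label{chain}
f(x)-g(y)\leq K\varrho(x,y)\qquad\text{for }x,y\in\Omega\,,\quad\text{with }K=2^p(2+3^p)\,.
\end{equation}

Let $\gamma:[0,T]\to\R^d$ go from $x$ to $y$ at unit speed. Set $t_0=0$, $u_i=u(\gamma(t_i))$ and $t_{i+1}=t_i+u_i/2$, and let $m$ be the last index with $t_m\leq T$. On $[t_i,t_{i+1}]\cap[0,T]$ we have $u_i/2\leq u\circ\gamma\leq3u_i/2$. If $m=0$, then
$$
f(x)-g(y)\leq T^p\leq T(u_0/2)^{p-1}\leq\int_\gamma u^{p-1}\,.
$$
If $m\geq1$, choose for $i<m$ a point $y_i\in\Omega$ with $s(y_i)^{1/p}+|\gamma(t_i)-y_i|=u_i$, and set $y_m=y$. Then $|x-y_0|\leq u_0$ and, for $i<m$, $s(y_i)\leq u_i^p$ and $|y_i-y_{i+1}|\leq3u_i$. Applying the constraint on $(f,g)$ along $x,y_0,\ldots,y_m$, we get
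$$
f(x)-g(y)\leq|x-y_0|^p+\sum_{i<m}\big(s(y_i)+|y_i-y_{i+1}|^p\big)\leq(2+3^p)\sum_{i<m}u_i^p\,.
$$
Since $\int_{t_i}^{t_{i+1}}u(\gamma(t))^{p-1}dt\geq(u_i/2)^p$ for $i<m$, this proves \eqref{chain}.

Now let $\tilde h(x)=\inf_{y\in\Omega}\{g(y)+K\varrho(x,y)\}$. By \eqref{chain}, $f\leq\tilde h\leq g$ on $\Omega$. Also $|\tilde h(x)-\tilde h(x')|\leq K\varrho(x,x')$, so that $\tilde h$ is locally Lipschitz with $|\nabla\tilde h|\leq Ku^{p-1}$. With $h=\theta^{-1}(1-2\theta)\tilde h$, the expression in braces in \eqref{kant} is at most $\theta\{(\nu-\mu)(h)-(\nu+\mu)(u^p)\}$. Since $2^p\theta\leq1$, the lemma follows.
\end{proof}

We shall measure the mass of $\mu_t$ at each scale with the following kernels. Let $(U_l)_{l\in{\mathbb Z}}$ be independent and uniform on $[-1,1]^d$. For $i<j\leq\infty$, let $\phi_{i,j}$ be the density of $\sum_{i\leq l<j}2^{-l}U_l$, and let $\phi_i=\phi_{i,\infty}$. The function $\phi_0$ is Lipschitz and supported in $[-2,2]^d$. Moreover $\phi_i(z)=2^{id}\phi_0(2^iz)$ and $\phi_i=\phi_{i,j}*\phi_j$. The coordinates of $\sum_{i<l<j}2^{-l}U_l$ are independent, symmetric and bounded by $2^{-i}$, whence
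\begin{equation}\label{kernel}
\phi_{i,j}(z)\geq2^{(i-2)d}\qquad\text{if }|z|\leq2^{-i}\text{ and }i<j\leq\infty\,.
\end{equation}
Let $\rho_{j,t}=\mu_t*\phi_j$.

For $e=(a,b)\in E_\ell$, let $Q_e=a+2^{-\ell}[-5,5]^d$, and denote by $\langle\cdot\rangle_e$ the Lebesgue average over $Q_e$. For each $\ell$, these cubes have bounded overlap and lie in $[-4,4]^d$. Hence, for $\varphi\geq0$,
\begin{equation}\label{overlap}
2^{-\ell d}\sum_{e\in E_\ell}\langle\varphi\rangle_e\ll\int_{[-4,4]^d}\varphi(x)\,dx\,.
\end{equation}
Finally, fix $\eta\in(0,1)$ such that $(1+2\eta)\kappa<2p$.

\medskip

\noindent{\it Step 1: a deterministic inequality.} We show that there are constants $k_0\geq1$ and $c_0>0$ such that, for every $t$,
\begin{equation}\label{det}
W_p^p(\mu_{n,t},\mu_t)\ll2^{-Lp}+\sum_{\ell=1}^L2^{-\ell p}\Big(2^{-\eta(p-1)\ell}|\Delta_{\ell,t}|_1+F_\ell(t)\Big)\,,
\end{equation}
where
$$
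F_\ell(t)=\sum_{-k_0\leq k\leq\eta\ell}2^{-k(p-1)}\sum_{e\in E_\ell}\Big\langle\big(|\Delta_{\ell,t}(e)|-c_04^{-k}2^{-\ell d}\rho_{\ell+k,t}\big)_+\Big\rangle_e\,.
$$

Write $\nu=\mu_{n,t}$ and $\mu=\mu_t$, and let $(h,u)$ be as in Lemma \ref{dual}. Let $h_\ell(a)$ be the average of $h$ over $a+2^{-\ell}[-1,1]^d$. Then $h_0(X^0(t))$ is constant, and $h_\ell(X^\ell(t))$ tends to $h(X(t))$ uniformly. Therefore
$$
(\nu-\mu)(h)=\sum_{\ell\geq1}\sum_{(a,b)\in E_\ell}\big(h_\ell(a)-h_{\ell-1}(b)\big)\Delta_{\ell,t}(a,b)\,.
$$
For $e=(a,b)$, both averages are taken over subcubes of $Q_e$ of comparable volume. Poincar\'e's inequality in $L^1(Q_e)$ thus gives a constant $C_1$ such that
\begin{equation}\label{poincare}
(\nu-\mu)(h)\leq C_1\sum_{\ell\geq1}\sum_{k\in{\mathbb Z}}\sum_{e\in E_\ell}2^{-\ell}\,|\Delta_{\ell,t}(e)|\,\big\langle u^{p-1}{\bf 1}_{\Gamma_{\ell+k}}\big\rangle_e\,,
\end{equation}
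where $\Gamma_j=\{x:2^{2-j}\leq u(x)<2^{3-j}\}$.

\smallskip

\noindent$\bullet$ Consider first the terms with $k<-k_0$. Suppose that $Q_e$ meets $\Gamma_{\ell+k}$ for such a $k$, and that $Y^\ell(t)=e$. Every point of $Q_e$ is within $6\cdot2^{-\ell}$ of $X(t)$. Hence $u(X(t))\geq2^{k_0+2-\ell}$, and $u\leq2u(X(t))$ on $Q_e$. The same holds for each $X_i$. Since $|\Delta_{\ell,t}|\leq\hat\alpha_{\ell,t}+\alpha_{\ell,t}$, these terms contribute at most
$$
C_12^{p-1}\int u^{p-1}\sum_{\ell\geq1}2^{-\ell}{\bf 1}_{\{u\geq2^{k_0+2-\ell}\}}\,d(\nu+\mu)\leq C_12^{p-2-k_0}(\nu+\mu)(u^p)\,.
$$
We fix $k_0$ so that this is at most $\frac12(\nu+\mu)(u^p)$.

\smallskip

\noindent$\bullet$ For $k\geq-k_0$, we use that $2^{-\ell}u^{p-1}\leq8^{p-1}2^{-\ell p}2^{-k(p-1)}$ on $\Gamma_{\ell+k}$. The terms with $\ell>L$ contribute $O(2^{-Lp})$. For each $\ell\leq L$, those with $k>\eta\ell$ contribute $O(2^{-\ell p}2^{-\eta(p-1)\ell}|\Delta_{\ell,t}|_1)$.

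\smallskip

\noindent$\bullet$ In the remaining terms we write, with $w=c_04^{-k}2^{-\ell d}\rho_{\ell+k,t}$,
$$
|\Delta_{\ell,t}(e)|\,{\bf 1}_{\Gamma_{\ell+k}}\leq\big(|\Delta_{\ell,t}(e)|-w\big)_++w\,{\bf 1}_{\Gamma_{\ell+k}}\,.
$$
The positive parts give the terms $F_\ell(t)$ in \eqref{det}. By \eqref{overlap}, and with $j=\ell+k$, the rest is at most a constant times
$$
c_0\sum_{k\geq-k_0}2^{-k}\sum_{j\in{\mathbb Z}}2^{-jp}\int_{\Gamma_j}\rho_{j,t}(x)\,dx\,.
$$
If $x\in\Gamma_j$ and $\phi_j(x-y)>0$, then $2\cdot2^{-j}\leq u(y)\leq10\cdot2^{-j}$. For a given $y$, this leaves at most three values of $j$. The sum over $j$ is therefore at most $3\mu(u^p)$, and we fix $c_0$ so that the rest is at most $\frac12\mu(u^p)$.

\smallskip

Altogether, $(\nu-\mu)(h)-(\nu+\mu)(u^p)$ is bounded by a constant times the right-hand side of \eqref{det}. Thus \eqref{det} follows from Lemma \ref{dual}.

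\medskip

\noindent{\it Step 2: discretization of time.} Let $m(\ell)=\lceil(1+2\eta)\ell\rceil$. For $I\in{\mathcal I}_{m(\ell)}$, let $\rho_{j,I}=\inf_{t\in I}\rho_{j,t}$. Define $F_{\ell,I}$ like $F_\ell(t)$, with $\Delta_{\ell,s_I}$ and $\rho_{\ell+k,I}$ in place of $\Delta_{\ell,t}$ and $\rho_{\ell+k,t}$. By \eqref{freeze}, $F_\ell(t)\leq F_{\ell,I}+C\omega_\ell$ for $t\in I$. Modifying one path changes $F_{\ell,I}$ by $O(1/n)$. So, by \eqref{union} and the choice of $\eta$,
$$
\sum_{\ell=1}^L2^{-\ell p}\,\E\max_{I\in{\mathcal I}_{m(\ell)}}(F_{\ell,I}-\E F_{\ell,I})\ll\frac1{\sqrt n}\sum_{\ell\geq1}2^{-\ell p+\kappa m(\ell)/2}\ll\frac1{\sqrt n}\,.
$$
Let $I_\ell(t)$ be the interval of ${\mathcal I}_{m(\ell)}$ containing $t$. Combining the last bound with \eqref{det}, \eqref{omega} and the first inequality of Lemma \ref{maximal}, we obtain
\begin{equation}\label{reduction}
\E(Z_n)\ll\frac1{\sqrt n}+\sup_t\sum_{\ell=1}^L2^{-\ell p}\,\E F_{\ell,I_\ell(t)}\,.
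\end{equation}

We shall need the fact that, for $t\in I\in{\mathcal I}_{m(\ell)}$ and $j\leq(1+\eta)\ell$,
\begin{equation}\label{close}
|\alpha_{\ell,t}-\alpha_{\ell,s_I}|_1+\int|\rho_{j,t}-\rho_{j,I}|\,dx\ll2^{-\eta\ell}\,.
\end{equation}
The first term is at most $2\P(B_I)\leq2^{1-m(\ell)}$. For the second, note that outside $B_I$ the path stays within $\varepsilon=2^{1-m(\ell)}$ of $X(s_I)$ on $I$. Hence
$$
\rho_{j,I}(x)\geq\E\Big({\bf 1}_{B_I^c}\inf_{|z|\leq\varepsilon}\phi_j(x-X(s_I)+z)\Big)\,.
$$
As $\phi_0$ is Lipschitz with compact support, this gives $\int\rho_{j,I}\,dx\geq1-\P(B_I)-C2^j\varepsilon$. Since $\rho_{j,I}\leq\rho_{j,t}$ and $\int\rho_{j,t}\,dx=1$, \eqref{close} follows.

\medskip

\noindent{\it Step 3: the expectations.} Fix $t$. Let $k_1=k_0+4$, $c_1=2^{-(k_1+2)d}$ and $A=2/\sqrt{c_1}$. For any random variable $\Delta$ with $\E\Delta^2\leq\alpha/n$, and any $z\geq0$,
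\begin{equation}\label{elementary}
\E\big(|\Delta|-c_04^{-k}z\big)_+\ll\frac{(\sqrt\alpha-A\sqrt z)_+}{\sqrt n}+\min\Big(\sqrt{\frac\alpha n},\frac{4^k}n\Big)\,.
\end{equation}
Indeed, the left-hand side is at most $\sqrt{\alpha/n}$, which is enough if $\sqrt\alpha\geq2A\sqrt z$. Otherwise $z>0$, and the left-hand side is also at most $\E\Delta^2/(c_04^{-k}z)\ll4^k/n$.

We apply \eqref{elementary} with $I=I_\ell(t)$, $\Delta=\Delta_{\ell,s_I}(e)$, $\alpha=\alpha_{\ell,s_I}(e)$ and $z=2^{-\ell d}\rho_{\ell+k,I}(x)$. We then replace $\alpha_{\ell,s_I}$ and $\rho_{\ell+k,I}$ by $\alpha_{\ell,t}$ and $\rho_{\ell+k,t}$ in the first term. The error is controlled by $|\sqrt x-\sqrt y|\leq\sqrt{|x-y|}$, the Cauchy--Schwarz inequality, \eqref{overlap} and \eqref{close}. Since $\#E_\ell\ll2^{\ell d}=2^{2\ell p}$, we find
\begin{equation}\label{three}
2^{-\ell p}\,\E F_{\ell,I_\ell(t)}\ll\frac1{\sqrt n}\sum_{k\geq-k_0}2^{-k(p-1)}\Big(T_{\ell,k}+2^{-\eta\ell/2}+\min\big(1,4^k2^{(\ell-L)p}\big)\Big)\,,
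\end{equation}
where
$$
T_{\ell,k}=2^{-\ell p}\sum_{e\in E_\ell}\Big\langle\Big(\sqrt{\alpha_{\ell,t}(e)}-A\,2^{-\ell p}\sqrt{\rho_{\ell+k,t}}\Big)_+\Big\rangle_e\,.
$$
The sum over $\ell\leq L$ of the last two terms in the parentheses of \eqref{three} is $O(1+|k|)$. It remains to prove that
\begin{equation}\label{telescope}
\sum_{\ell\geq1}T_{\ell,k}\ll1+|k|\,.
\end{equation}
Indeed, since $p>1$, \eqref{reduction}, \eqref{three} and \eqref{telescope} then give $\E(Z_n)\ll n^{-1/2}$.

Write $\rho_j=\rho_{j,t}$ and $S_j=\int\sqrt{\rho_j}\,dx$. For $i<j$ we have $\rho_i=\phi_{i,j}*\rho_j$. Expanding the square, we get
\begin{equation}\label{identity}
\iint_{\{\rho_i(y)>0\}}\phi_{i,j}(y-x)\,\frac{\big(\sqrt{\rho_i(y)}-\sqrt{\rho_j(x)}\big)^2}{\sqrt{\rho_i(y)}}\,dx\,dy=2(S_i-S_j)\,.
\end{equation}
In particular $(S_j)$ is nonincreasing. Take $i=\ell-k_1$ and $j=\ell+k$. The cube $Q_e$ has diameter less than $2^{-i}$, and it contains $X(t)$ when $Y^\ell(t)=e$. Hence, by \eqref{kernel},
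$$
\phi_{i,j}(y-x)\geq c_12^{\ell d}\qquad\text{and}\qquad\rho_i(y)\geq c_12^{\ell d}\alpha_{\ell,t}(e)\qquad\text{for }x,y\in Q_e\,.
$$
Let $R_e$ be the set of $x\in Q_e$ such that $\sqrt{\alpha_{\ell,t}(e)}>A2^{-\ell p}\sqrt{\rho_j(x)}$. For $x\in R_e$ and $y\in Q_e$, the choice of $A$ gives $\sqrt{\rho_j(x)}<\frac12\sqrt{\rho_i(y)}$. The integrand in \eqref{identity} is then at least $\frac14c_1^{3/2}2^{\ell(d+p)}\sqrt{\alpha_{\ell,t}(e)}$. We integrate over $R_e\times Q_e$ and sum over $e$. Since the cubes have bounded overlap,
$$
T_{\ell,k}\leq2^{-\ell p}\sum_{e\in E_\ell}\sqrt{\alpha_{\ell,t}(e)}\,\langle{\bf 1}_{R_e}\rangle_e\ll S_{\ell-k_1}-S_{\ell+k}\,.
$$
The sum over $\ell\geq1$ of the right-hand side telescopes, and is at most $(k+k_1)S_{1-k_1}$. Finally $S_{1-k_1}\ll1$, because $\rho_{1-k_1}$ is a probability density supported in a fixed cube. This proves \eqref{telescope} and completes the proof of Theorem \ref{upper}.

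\subsection{Proof of Theorem \ref{lower}}\label{prooflower}

\noindent$\bullet$ If $\kappa<\max(d,2p)$, constant paths are enough. The uniform law on two points gives the order $n^{-1/2}$. The uniform law on $[-1,1]^d$ gives at least the order $n^{-p/d}$, because $n$ cubes of side $n^{-1/d}$ cover at most half of $[-1,1]^d$. For $(p,d)=(1,2)$, the same law gives the order $\sqrt{\log(en)/n}$, by the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.

\smallskip

\noindent$\bullet$ If $\kappa\geq\max(d,2p)$, we construct a real-valued process. Let $M_j=\lceil\exp(4^{j\kappa})\rceil$ for $j\geq1$. Starting from $[0,1]$, divide each interval of generation $j-1$ into $2M_j-1$ closed intervals of equal length, and keep the $M_j$ intervals of odd rank. The intervals of generation $j$ have a common length $\lambda_j$, they are at mutual distances at least $\lambda_j$, and $\log(1/\lambda_j)\ll4^{j\kappa}$.

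Attach independent Bernoulli variables of parameter $1/2$ to all these intervals. Let $b_j$ be the continuous function that is equal to the attached variable on each interval of generation $j$, and is affine on the gaps. Set
$$
X(t)=\sum_{j\geq1}4^{-j}b_j(t)\,.
$$
Since $b_j$ is $\lambda_j^{-1}$-Lipschitz, $|X(t)-X(s)|\leq|t-s|/\lambda_j+4^{-j}$ for all $j\geq0$, where $\lambda_0=1$. For the largest $j$ such that $|t-s|\leq4^{-j}\lambda_j$, we get $|X(t)-X(s)|\leq2\cdot4^{-j}$ and $\log(e/|t-s|)\ll4^{j\kappa}$. Thus a constant multiple of $X$ satisfies \eqref{modulus} with $B=1$, and has $N_\kappa\leq1$. It suffices to prove the lower bound for $X$ itself.

Let $x=\sum_j4^{-j}x_j$ and $y=\sum_j4^{-j}y_j$ have digits in $\{0,1\}$. If their first different digit has rank $i$, then $|x-y|\geq\frac234^{-i}$. Hence $\sum_j4^{-jp}|x_j-y_j|\ll|x-y|^p$. If $t$ belongs to an interval of every generation, integrating this inequality against an optimal coupling gives
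$$
\sum_{j\geq1}4^{-jp}\,\big|\bar b_j(t)-\tfrac12\big|\ll W_p^p(\mu_{n,t},\mu_t)\,,
$$
where $\bar b_j$ is the average of $b_j$ over the $n$ copies. We choose such a $t$ through nested intervals. At step $j$ we take, among the $M_j$ subintervals of the current interval, the first one on which $|\bar b_j-\frac12|$ is largest. The current interval is independent of $\bar b_j$. So $|\bar b_j(t)-\frac12|$ is distributed as the maximum of $M_j$ independent copies of $|S|/(2n)$, where $S$ is a sum of $n$ independent random signs.

For $1\leq h\leq n$, one has $\P(S\geq c\sqrt{nh})\geq e^{-2-h}$ for an absolute $c>0$. To see this, split the signs into $\lceil h/2\rceil$ blocks of nearly equal sizes. By symmetry and the Paley--Zygmund inequality, the sum over a block of size $l$ exceeds $\sqrt l/4$ with probability at least $(15/16)^2/6>e^{-2}$. Now take $h=\min(n,4^{j\kappa})$. Since $M_j\geq e^h$, the maximum above is at least $\frac c2\sqrt{h/n}$ with probability bounded away from zero. Therefore
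$$
\sum_{j\geq1}4^{-jp}\min\big(1,\sqrt{4^{j\kappa}/n}\big)\ll\E(Z_n)\,.
$$
The left-hand side is of order $n^{-1/2}\log(en)$ if $\kappa=2p$, and of order $n^{-p/\kappa}$ if $\kappa>2p$.

\subsection{Proofs of Theorem \ref{tail} and Corollary \ref{weak}}

In \cite{DSS} and \cite{FG}, points are sorted into dyadic annuli. Here we sort whole paths according to $N_\kappa$, so that the class of a path does not depend on time. The resulting dyadic sums are turned into tail integrals as in Dedecker and Merlev\`ede \cite{DM}, where fixed time bounds of this form are proved.

For $m\in{\mathbb Z}$, let ${\mathcal A}_m=\{x:2^{m-1}<N_\kappa(x)\leq2^m\}$, $q_m=\P(X\in{\mathcal A}_m)$ and $n_m=\#\{i\leq n:X_i\in{\mathcal A}_m\}$. Let $Z^{(m)}$ be the supremum over $t$ of the cost $W_p^p$ between the empirical measure at time $t$ of these $n_m$ paths and the law of $X(t)$ given $X\in{\mathcal A}_m$, with $Z^{(m)}=0$ if $n_m=0$. Transport the mass $\min(q_m,n_m/n)$ optimally within each class, and treat the zero path as one more class. Couple the remaining masses arbitrarily, and use $|x-y|^p\leq2^{p-1}(|x|^p+|y|^p)$. This gives
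\begin{equation}\label{classes}
nZ_n\leq\sum_{m\in{\mathbb Z}}\Big(n_mZ^{(m)}+2^{p-1}2^{mp}|n_m-nq_m|\Big)\,.
\end{equation}

Let $\psi(y)=y\,r(y)$. Since $r(n)\geq n^{-1/2}$, the two assertions of Theorem \ref{upper} imply that $\|Z_n\|_2\ll r(n)$ in the bounded case. Given the classes of $X_1,\ldots,X_n$, the paths in ${\mathcal A}_m$ are independent and have the conditional law. By homogeneity,
\begin{equation}\label{conditional}
\E\big((n_mZ^{(m)})^2\,\big|\,n_m\big)\ll\big(2^{mp}\psi(n_m)\big)^2\,.
\end{equation}

The function $\psi$ is nondecreasing, and $r(x)\leq2r(y)$ for $x\geq y$. Hence $\psi(x)\leq2\psi(y)(1+x/y)$ for all $x\geq0$ and $y>0$, and so $\E\psi(n_m)\leq4\psi(nq_m)$. Also $\E|n_m-nq_m|\leq2\min(nq_m,\sqrt{nq_m})\leq2\psi(nq_m)$.

On the other hand, $\psi(y)/\sqrt y$ is nondecreasing, so that $\psi(n_m)^2\leq n_m\psi(n)^2/n$ and $\|\psi(n_m)\|_2\leq\sqrt{q_m}\,\psi(n)$. Also $\|n_m-nq_m\|_2\leq\sqrt{nq_m}\leq\sqrt{q_m}\,\psi(n)$.

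From \eqref{classes} and \eqref{conditional}, we conclude that
$$
\E(Z_n)\ll\frac1n\sum_m2^{mp}\psi(nq_m)\qquad\text{and}\qquad\|Z_n\|_2\ll r(n)\sum_m2^{mp}\sqrt{q_m}\,.
$$
Since $q_m\leq H(u)$ for $u\in[2^{m-2},2^{m-1}]$, Theorem \ref{tail} follows.

\smallskip

For Corollary \ref{weak}, we may assume that $\|N_\kappa(X)\|_{q,w}=1$, so that $H(u)\leq\min(1,u^{-q})$. Using the monotonicity of $\psi$ and the change of variable $y=nu^{-q}$, we get
$$
\E(Z_n)\ll r(n)+n^{p/q-1}\Big(1+\int_1^ny^{-p/q}\,r(y)\,dy\Big)\,.
$$
For $y\geq1$, $r(y)$ is equal to $y^{p/q_*-1}$ times a nonnegative power of $\log(ey)$. The three cases follow.

\subsection{Proof of Corollary \ref{mart}}

L\'epingle's inequality \cite{L}, combined with Doob's inequality, states that $\|V_a(M)\|_q\ll\|M(1)\|_q$ for any c\`adl\`ag martingale, any $a>2$ and any $q\in(1,\infty)$. By \eqref{var},
$$
N_1(M+A)\ll|M(0)|+V_3(M)+V_1(A)\,.
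$$
The first item now follows from Corollary \ref{weak}.

For the second item, consider the map that sends a terminal value $M(1)$ to $|M(0)|+V_3(M)$. It is sublinear, and bounded on $L^q$ for all $q\in(1,\infty)$. By the Marcinkiewicz interpolation theorem (Theorem 4.13 in Chapter 4 of \cite{BS}), it is bounded on the Lorentz space $L^{2p,p}$. This means that
$$
\int_0^\infty u^{p-1}\sqrt{\P(N_1(M)>u)}\,du\ll\int_0^\infty u^{p-1}\sqrt{\P(|M(1)|>u)}\,du\,,
$$
and we apply the second inequality of Theorem \ref{tail}.

\subsection{Proof of Corollary \ref{chentsov}}

For $j\geq0$, let $L_j$ be the supremum of $\min(|x(t_2)-x(t_1)|,|x(t_3)-x(t_2)|)$ over the $d$ coordinates $x$ of $X$, and over the times $t_1\leq t_2\leq t_3$ lying in the same closed dyadic interval of length $2^{-j}$. By \eqref{KC}, for fixed times, this minimum is at least $u$ with probability at most $Bu^{-2a}(t_3-t_1)^{1+\beta}$. For a right-continuous real process satisfying such a bound, Theorem 10.3 in \cite{B} states that the supremum of the minima over an interval of length $l$ is at least $u$ with probability at most $C_{a,\beta}Bu^{-2a}l^{1+\beta}$. Summing over the intervals and the coordinates,
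\begin{equation}\label{Lj}
\P(L_j\geq u)\ll B\,2^{-j\beta}u^{-2a}\,.
\end{equation}

Let $\varepsilon\geq2L_j$, and let $x$ be a coordinate of $X$. Suppose that $s_1<t_1\leq s_2<t_2$ lie in one dyadic interval of length $2^{-j}$, and that $|x(t_1)-x(s_1)|>\varepsilon$. Then $x(s_2)$ and $x(t_2)$ are both within $L_j$ of $x(t_1)$, so that $|x(t_2)-x(s_2)|\leq\varepsilon$. Hence each dyadic interval contains at most one of the oscillations counted by $J(x,\varepsilon)$. At most $2^j-1$ others have a point of $2^{-j}{\mathbb Z}$ in their interior. Thus
$$
1+J(X,\varepsilon)\leq d\,2^{j+1}\qquad\text{whenever }\varepsilon\geq2L_j\,.
$$
Consequently, if $d2^{j+1}<1+J(X,\varepsilon)\leq d2^{j+2}$, then $\varepsilon\log(1+J(X,\varepsilon))\ll(1+j)L_j$. If $1<1+J(X,\varepsilon)\leq2d$, then $\varepsilon\log(1+J(X,\varepsilon))\ll\sup_t|X(t)|$. Since $\sup_t|X(t)|\leq|X(0)|+|X(1)|+L_0$, we obtain
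$$
N_1(X)\ll|X(0)|+|X(1)|+\sup_{j\geq0}\,(1+j)L_j\,.
$$
By \eqref{Lj} and a union bound, the last term has a weak moment of order $2a\geq q$. Hence $\|N_1(X)\|_{q,w}<\infty$. Finally, for $p=2$ we have $q_*\leq4$ and $v_n=n^{-2/\max(d,4)}$, so that the last assertion follows from Corollary \ref{weak}.

\end{document}
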